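# Ohno's relation for $q$-multiple zeta values from one commutation rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the $q$-analogue of Ohno's relation, and hence Ohno's relation and the duality of multiple zeta values, using no summation formula other than the geometric series. After a change of letters, the two operators that build the nested sums satisfy a commutation rule that is its own dual. The theorem follows by induction on the power of $q$. No connected sums, $q$-factorials or integrals are needed.

## 1. Introduction

Let $0<q<1$ and $[m]=(1-q^m)/(1-q)$. A tuple $\mathbf k=(k_1,\dots,k_r)$ of positive integers is an *admissible index* if $k_r\ge2$. Its weight is $|\mathbf k|=k_1+\dots+k_r$. Put
$$
\zeta_q(\mathbf k)=\sum_{0<m_1<\dots<m_r}\ \prod_{i=1}^r\frac{q^{(k_i-1)m_i}}{[m_i]^{k_i}},
\qquad
S_q(\mathbf k;c)=\sum_{\substack{c_1+\dots+c_r=c\\ c_i\ge0}}\zeta_q(k_1+c_1,\dots,k_r+c_r).
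$$
The first series converges because its general term is at most $q^{m_r}$. Write
$$
\mathbf k=(\{1\}^{a_1-1},b_1+1,\dots,\{1\}^{a_s-1},b_s+1),\qquad a_i,b_i\ge1,
$$
where $\{1\}^a$ denotes $a$ entries equal to $1$. The *dual index*, which has the same weight, is
$$
\mathbf k^\dagger=(\{1\}^{b_s-1},a_s+1,\dots,\{1\}^{b_1-1},a_1+1).
$$

**Theorem** (Bradley [2, Theorem 5]; Okuda–Takeyama [10, Theorem 2]). *For every admissible index $\mathbf k$ and every integer $c\ge0$,*
$$
S_q(\mathbf k;c)=S_q(\mathbf k^\dagger;c).
$$

The limit $q\to1$ is Ohno's relation [9]. Its case $c=0$ is the duality $\zeta(\mathbf k)=\zeta(\mathbf k^\dagger)$, conjectured by Hoffman [8] and first proved with iterated integrals (see [17]).

### Known proofs

Bradley and, independently, Okuda and Takeyama adapted a method of Okuda and Ueno [11]. They derive a difference equation for a generating function and then study its poles.

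The simplest earlier proof known to me is that of Seki and Yamamoto [14]. It is also the proof presented in Bachmann's 2026 notes [1, §4.1]. In Brindle's normalization [3], it joins two nested sums by the *connector*
$$
C(m,n)=q^{mn}\,\frac{(zq;q)_m\,(zq;q)_n}{(zq;q)_{m+n}},\qquad (zq;q)_m=\prod_{h=1}^m(1-zq^h).
$$
It then moves weight from one sum to the other by the telescoping identity
$$
\sum_{a>m}\frac{C(a,n)}{1-zq^a}=\frac{q^n}{1-q^n}\,C(m,n)\qquad(n\ge1).
$$
Seki's recent proof of Hirose's duality conjecture [13] uses the same method with a ${}_4\phi_3$ connector.

Two other recent proofs treat special or limiting cases. Takeyama and Tsuruta [15] deduce the case $c=0$ from a $q$-analogue of the Maesaka–Seki–Watanabe formula. Hirose and Sato [7] deduce the classical Ohno relation from their theory of iterated beta integrals.

### What is new

We give a self-contained proof of the full theorem that removes the connector, its summation identity and the connected sums.

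The nested sums are words in two operators $x$ and $y$, and duality reverses a word and swaps its letters. The operator $x$ equals $u/(1-u)$, where $u$ is the shift $f(t)\mapsto f(qt)$. Since duality swaps $x$ and $y$, we write $y=v/(1-v)$ too. The new observation is that
$$
uv=q\,\bigl(vu+\lambda(vu)^2+\lambda^2(vu)^3+\cdots\bigr)
$$
for a scalar $\lambda$. Every word in this rule is self-dual, and the right side is divisible by $q$. The theorem follows from these two facts.

## 2. Proof of the theorem

Each $(1-q)^{-|\mathbf k|}\zeta_q(\mathbf k)$ is a power series in $q$ with non-negative coefficients, which sums to its numerical value for $0<q<1$. We may therefore treat $q$ as a formal variable.

Let $R=\mathbb Z[z][[q,t]]$, and write its elements as $f(t)$. In the subring $A=\mathbb Z[z,t][[q]]$ we may set $t=1$. All operators are $\mathbb Z[z][[q]]$-linear and $(q,t)$-adically continuous, and products act from right to left. If an operator $W$ sends the constant series $1$ into $A$, put
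$$
\langle W\rangle=(W1)\big|_{t=1}.
$$
For a word $w$ in two letters, let $w^\dagger$ be the word obtained by reversing $w$ and swapping the two letters.

### Step 1. The sums as words

Define $x$ on $tR$ and $y$ on $R$ by
$$
x\,t^m=\frac{q^m}{1-q^m}\,t^m,\qquad y\,t^m=\sum_{n>m}\frac{t^n}{1-zq^n},
$$
and let
$$
W_{\mathbf k}=x^{k_r-1}y\cdots x^{k_1-1}y=x^{b_s}y^{a_s}\cdots x^{b_1}y^{a_1}.
$$
By definition, $W_{\mathbf k^\dagger}=W_{\mathbf k}^\dagger$ and
$$
W_{\mathbf k}1=\sum_{0<m_1<\dots<m_r}t^{m_r}\prod_{i=1}^r\frac1{1-zq^{m_i}}\Bigl(\frac{q^{m_i}}{1-q^{m_i}}\Bigr)^{k_i-1}.
$$
This lies in $A$ because $k_r\ge2$. The geometric series $\frac1{1-zq^m}=\sum_{c\ge0}\frac{q^{cm}(z-1)^c}{(1-q^m)^{c+1}}$ gives
$$
\langle W_{\mathbf k}\rangle=\sum_{c\ge0}\frac{S_q(\mathbf k;c)}{(1-q)^{|\mathbf k|+c}}\,(z-1)^c.
$$
So it suffices to prove $\langle W_{\mathbf k}\rangle=\langle W_{\mathbf k}^\dagger\rangle$.

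### Step 2. Change of letters

Put $(uf)(t)=f(qt)$ and $v=y-y^2+y^3-\cdots$. Then
$$
x=u+u^2+u^3+\cdots,\qquad y=v+v^2+v^3+\cdots.\tag{1}
$$
By the definition of $y$, the series $g=yh$ satisfies $(1-t)\bigl(g(t)-zg(qt)\bigr)=t\,h(t)$. For $g=vf$ we have $g=y(f-g)$, and so
$$
g(t)=t\,f(t)+z(1-t)\,g(qt).\tag{2}
$$
Since $u(tR)\subset qtR$, equation (2) has only one solution $g\in tR$, and iteration from $g=0$ converges to it $q$-adically. Thus (2) characterizes $vf$, and
$$
v(t^mA)\subset t^{m+1}A,\qquad u(t^mA)\subset q^mt^mA.\tag{3}
$$

Substituting (1) expands $W_{\mathbf k}$ as a sum of words $w$ in $u,v$, and $W_{\mathbf k}^\dagger$ as the sum of the corresponding words $w^\dagger$. All these words begin with $u$ and end with $v$. By (3), such a word of length $\ell$ sends $1$ into $q^{\ell-1}A$, so we may set $t=1$ term by term. It therefore suffices to prove that
$$
\delta(w):=\langle w\rangle-\langle w^\dagger\rangle
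$$
vanishes for every word $w$ in $u,v$.

### Step 3. The commutation rule

Put $\lambda=(1-q)z$. Let $f\in A$ and $h=uvf$. Replace $t$ by $qt$ in (2), and use $1-qt=(1-q)t+(1-t)$:
$$
h(t)=t\,\bigl(qf(qt)+\lambda h(qt)\bigr)+z(1-t)\,h(qt).
$$
This is again of the form (2), and $h\in tR$. Hence $h=vu\,(qf+\lambda h)$. Iterating gives
$$
uv=q\sum_{j\ge1}\lambda^{j-1}(vu)^j\qquad\text{on }A,\tag{4}
$$
because the remainder $\lambda^n(vu)^nh$ lies in $q^nA$ by (3).

### Step 4. Induction on the power of $q$

We have $u1=1$, and (2) gives $(vf)(1)=f(1)$ for $f\in A$. Hence $\langle v^iu^j\rangle=1$ for all $i,j\ge0$. Since $(v^iu^j)^\dagger=v^ju^i$, we get $\delta(v^iu^j)=0$.

Every other word has the form $w=w_1\,uv\,w_2$, and then $w^\dagger=w_2^\dagger\,uv\,w_1^\dagger$. Apply (4) to the displayed factor $uv$ in each of these two words. Since $(vu)^j$ is self-dual,
$$
\delta(w)=q\sum_{j\ge1}\lambda^{j-1}\,\delta\bigl(w_1(vu)^jw_2\bigr).
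$$
Thus, if $q^n$ divides $\delta(w)$ in $\mathbb Z[z][[q]]$ for all words $w$, so does $q^{n+1}$. Starting from $n=0$, we conclude that $\delta(w)=0$ for all $w$. $\qquad\blacksquare$

## 3. Remarks

**The classical limit.** For completeness, here is why $\zeta_q(\mathbf k)\to\zeta(\mathbf k)$ as $q\to1^-$. Put $\theta=-m_r\log q$. For $1\le m\le m_r$,
$$
\frac m{[m]}\le\frac{\theta}{1-e^{-\theta}}\le1+\theta .
$$
So the general term of $\zeta_q(\mathbf k)$ is at most $(1+\theta)^{|\mathbf k|}e^{-\theta}\prod_i m_i^{-k_i}$. The factor $(1+\theta)^{|\mathbf k|}e^{-\theta}$ is bounded for $\theta>0$, and dominated convergence applies. Ohno's relation and the classical duality follow.

**Comparison with the connected-sum proof.** Both proofs take about a page, and both use the generating series of Step 1. The simplification is in what must be found and checked after that.

- *Nothing has to be guessed.* Seki [12, §1] describes finding a suitable connected sum as the hardest part of that method. Here $u$ is read off from $x$, and $v$ is then dictated by the symmetry to be proved.
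- *There is no summation identity to establish.* The connector identity is a telescoping case of the $q$-Gauss sum. It requires a computation with ratios of $q$-factorials and the vanishing of a boundary term at infinity. Here the corresponding computation is $1-qt=(1-q)t+(1-t)$.
- *There are no sums attached to pairs of indices.* The duality comes from the fact that the words $uv$ and $vu$ are self-dual.

**Sources of the ideas.** The generating series in Step 1 is that of [2, 10, 14], with the parameter $z$ chosen as in [3]. Writing $q$-multiple zeta values as iterated operators on power series in $t$ is standard [5, 18].

At $z=0$, the operator $v$ is multiplication by $t$, and (4) becomes $uv=qvu$. Then $\langle w\rangle=q^N$, where $N$ is the area of the Young diagram outlined by $w$, and $\dagger$ transposes the diagram. This is the known proof of the Schlesinger–Zudilin duality [18, Theorem 8.3] by conjugation of partitions [4]. Rule (4) extends that argument to all $z$, and so reaches Ohno's relation at $z=1$.

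Evaluating words from one commutation rule and two boundary conditions is familiar from the matrix ansatz for the exclusion process [6] and from normal ordering in the Weyl algebra [16]. To my knowledge, rule (4) for these operators and its use to prove the theorem are new.
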